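\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}

\title[Sums of partial quotients: a short proof]{A short proof of the Liao--Rams theorem
on sums of partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n(x)$ be the sum of the first $n$ partial quotients of an irrational $x\in(0,1)$.
Liao and Rams proved that, for $\gamma\in[1/2,1)$, the points with
$S_n(x)\sim\exp(n^\gamma)$ form a set of Hausdorff dimension $1/2$. We give a short and
self-contained proof. The upper bound comes from summing the increments of $(\log S_n)^2$.
It needs no decomposition into blocks and no separate treatment of the critical exponent
$\gamma=1/2$. The lower bound comes from an explicit H\"older map onto an interval. The
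argument also applies to the largest partial quotient and to more general growth rates.
\end{abstract}

\maketitle

\section{Introduction}

Continued fractions identify the irrational numbers of $(0,1)$ with the infinite sequences
of positive integers, through
\[
x=[a_1(x),a_2(x),\dots]=\cfrac{1}{a_1(x)+\cfrac{1}{a_2(x)+\ddots}}\,.
\]
Throughout, $x$ and $y$ denote irrational numbers in $(0,1)$. We study the sums
$S_n(x)=a_1(x)+\dots+a_n(x)$ of the partial quotients. These sums obey a weak law of large
numbers with normalization $n\log n$ (Khintchine \cite{Kh}), but no strong law with a
regular normalization (Philipp \cite{Ph}). This leads one to ask for the Hausdorff
dimension $\dim_H$ of
\[
E_\varphi=\Big\{x:\ \lim_{n\to\infty}\frac{S_n(x)}{\varphi(n)}=1\Big\},
\]
where $\varphi$ is a positive increasing function on $\N$.

Linear $\varphi$ were treated by Iommi and Jordan \cite{IJ}. For
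$\varphi(n)=\exp(n^\gamma)$, the dimension is $1$ when $0<\gamma<1/2$, by Wu and Xu
\cite{WX}, and it is $1/2$ when $\gamma\ge1$, by the work of Xu \cite{Xu}. The range in
between was settled by Liao and Rams. Our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{LR16}}]\label{main}
If $1/2\le\gamma<1$ and $\varphi(n)=\exp(n^\gamma)$, then $\dim_HE_\varphi=1/2$.
\end{thm}

For the upper bound, Liao and Rams cut the sequence of partial quotients into blocks, and
estimate by induction a weighted sum over all blocks with a given total. At $\gamma=1/2$
they need a second family of blocks and a further passage to the limit. Fang, Moreira and
Zhang \cite[Theorem E]{FMZ} later proved the upper bound for a wider class of functions.
They too use blocks, obtained by dividing each interval $[k^2,(k+1)^2]$ into many pieces.
The lower bound in \cite{LR16} rests on estimating the measure of balls for a measure on a
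Cantor set; see also \cite[Lemma 3.2]{FLWW} and \cite{LR19} for dimension formulas for
such sets.

We replace the blocks by one inequality for a single step of the sum
(Lemma \ref{key}). It shows that
\[
\frac{S_{n+1}}{S_n}\to1\qquad\Longrightarrow\qquad
(\log S_n)^2=o\big(n+\log(a_1\cdots a_n)\big).
\]
So if $\log S_n$ is at least of order $\sqrt n$, the geometric means of the partial
quotients tend to infinity, and this forces the dimension to be at most $1/2$. The square
on the left accounts for the threshold $\gamma=1/2$. For the lower bound, we read the
partial quotients of points of a Cantor set as digits of a mixed radix expansion. The
radices are chosen so that the H\"older estimate holds factor by factor, and no measure has
to be constructed.

Several ingredients are known. The covering argument of Lemma \ref{cover} is taken from
Fang, Shang and Wu \cite[Lemma 2.3]{FSW}, and we reproduce it in full. We do not claim the
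idea of passing from sums to products of partial quotients, which, as we understand it,
also underlies \cite[Theorem E]{FMZ}. Our Cantor set is a variant of the one in
\cite{LR16}, and H\"older maps defined on digits are a standard device, used for instance
in \cite{WX}. What we add is Lemma \ref{key} and the particular map in the lower bound.

\medskip
A few more lines give the corresponding statement for the largest partial quotient
$M_n(x)=\max_{j\le n}a_j(x)$. It is due to Liao and Rams \cite[Theorem 1.3]{LR16} for
$\gamma>1/2$ and to Ma \cite{Ma} for $\gamma=1/2$.

\begin{thm}\label{largest}
If $1/2\le\gamma<1$ and $\alpha>0$, then
\[
\dim_H\Big\{x:\ \lim_{n\to\infty}M_n(x)/\exp(n^\gamma)=\alpha\Big\}=\frac12.
\]
\end{thm}

\section{Preliminaries}

We write $|I|$ for the diameter of a set $I$, and $I_n(a_1,\dots,a_n)$ for the set of $x$
whose expansion begins with $a_1,\dots,a_n$. Apart from the definition of Hausdorff
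dimension, we use only the following fact about it \cite[Proposition 2.3]{Fa}: if $s>0$,
$F\subset\mathbb R$ and $f:F\to\mathbb R$ satisfies $|f(x)-f(y)|\le C|x-y|^s$, then
$\dim_HF\ge s\dim_Hf(F)$.

The first lemma contains the classical distance estimates that we need.

\begin{lem}\label{distance}
{\rm(i)} $|I_n(a_1,\dots,a_n)|\le(a_1\cdots a_n)^{-2}$.

{\rm(ii)} If all partial quotients of $x$ and $y$ are at least $2$, and the two expansions
first differ at position $n$, then
\[
|x-y|\ge\frac12\prod_{j=1}^n\frac1{(a_j(x)+1)(a_j(y)+1)}.
\]
\end{lem}

\begin{proof}
Let $x_j=[a_j(x),a_{j+1}(x),\dots]$, so that $1/x_j=a_j(x)+x_{j+1}$ lies between $a_j(x)$
and $a_j(x)+1$. Define $y_j$ likewise. Then
\[
|x_j-y_j|=x_jy_j\,\big|a_j(x)-a_j(y)+x_{j+1}-y_{j+1}\big|.
\]
Hence, if the first $n-1$ partial quotients of $x$ and $y$ agree,
\[
|x-y|=\big|a_n(x)-a_n(y)+x_{n+1}-y_{n+1}\big|\prod_{j=1}^nx_jy_j.
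\]
In case (i) the first factor is at most $1$. In case (ii) it is at least $1/2$, because
$x_{n+1},y_{n+1}\in(0,1/2)$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
Let $a_1,a_2,\dots$ be positive integers whose partial sums $S_n$ satisfy
$S_{n+1}/S_n\to1$. Then
\[
(\log S_n)^2=o\big(n+\log(a_1\cdots a_n)\big).
\]
\end{lem}

\begin{proof}
Put $u_j=a_{j+1}/S_j$, so that $u_j\to0$. The function $(\log t)^2$ is concave for
$t\ge e$, with derivative $2(\log t)/t$. Thus for $j\ge3$,
\[
(\log S_{j+1})^2-(\log S_j)^2\le2u_j\log S_j=2u_j\log\frac1{u_j}+2u_j\log a_{j+1}.
\]
Both $u_j\log(1/u_j)$ and $u_j$ tend to $0$, so the right side is $o(1+\log a_{j+1})$.
Now sum over $3\le j<n$.
\end{proof}

\begin{lem}[\cite{FSW}]\label{cover}
The set $G$ of those $x$ for which the sequence $(a_1(x)\cdots a_n(x))^{1/n}$ is unbounded
has $\dim_HG\le1/2$.
\end{lem}

\begin{proof}
Let $\delta>0$, and define $K>1$ by $K^\delta=2\sum_{a\ge1}a^{-1-\delta}$. For every $N$,
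the sets $I_n(a_1,\dots,a_n)$ with $n\ge N$ and $a_1\cdots a_n\ge K^n$ cover $G$. By
Lemma \ref{distance}(i), the sum of their diameters to the power $1/2+\delta$ is at most
\[
\sum_{n\ge N}K^{-\delta n}\sum_{a_1,\dots,a_n\ge1}(a_1\cdots a_n)^{-1-\delta}
=\sum_{n\ge N}2^{-n}.
\]
This tends to $0$ as $N\to\infty$, so $\dim_HG\le1/2+\delta$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\gamma<1$, we have $\varphi(n+1)/\varphi(n)\to1$.

\smallskip
\emph{Upper bound.} Let $x\in E_\varphi$. Then $S_{n+1}(x)/S_n(x)\to1$ and
$(\log S_n(x))^2\sim n^{2\gamma}\ge n$. By Lemma \ref{key},
$\frac1n\log(a_1(x)\cdots a_n(x))\to\infty$. Hence $E_\varphi\subset G$, and
$\dim_HE_\varphi\le1/2$ by Lemma \ref{cover}.

\smallskip
\emph{Lower bound.} Fix $0<s<1/2$. With $\varphi(0)=1$, define integers $b_n,m_n\ge2$ by
\[
b_n=\lceil\varphi(n)-\varphi(n-1)\rceil+1,\qquad m_n=\lceil\varphi(n+1)^{2s}\rceil.
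\]
Both $b_n$ and $nm_n$ are $o(\varphi(n))$. Let
\[
F=\{x:\ b_n\le a_n(x)<b_n+m_n\ \text{ for all }n\ge1\}.
\]
As $m_n$ is nondecreasing, every $x\in F$ has $S_n(x)=\varphi(n)+O(nm_n)$. Thus
$F\subset E_\varphi$. Define $f:F\to[0,1]$ by
\[
f(x)=\sum_{n=1}^\infty\frac{a_n(x)-b_n}{m_1\cdots m_n}.
\]
The numerators range freely over $\{0,\dots,m_n-1\}$, and every number in $[0,1]$ has an
expansion with radices $m_1,m_2,\dots$. So $f$ is onto.

Suppose that the expansions of $x,y\in F$ first differ at position $n$. Then
\begin{equation}\label{image}
|f(x)-f(y)|\le\frac1{m_1\cdots m_{n-1}}\le\prod_{j=2}^n\varphi(j)^{-2s}.
\end{equation}
On the other hand, $b_j+m_j\le\varphi(j)$ for all but finitely many $j$. Hence
Lemma \ref{distance}(ii) gives
\begin{equation}\label{source}
|x-y|\ge\frac12\prod_{j=1}^n(b_j+m_j)^{-2}\ge c\prod_{j=2}^n\varphi(j)^{-2},
\end{equation}
with $c>0$ independent of $x$, $y$ and $n$. By \eqref{image} and \eqref{source},
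$|f(x)-f(y)|\le c^{-s}|x-y|^s$. Therefore
$\dim_HE_\varphi\ge\dim_HF\ge s\dim_H[0,1]=s$, and we let $s\to1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largest}]
Again write $\varphi(n)=\exp(n^\gamma)$. Suppose that $M_n=M_n(x)\sim\alpha\varphi(n)$, so
that $M_{j+1}/M_j\to1$. For each $j$, either $M_{j+1}=M_j$ or $M_{j+1}=a_{j+1}$. In both
cases
\[
(\log M_{j+1})^2-(\log M_j)^2\le2\log\frac{M_{j+1}}{M_j}\cdot\log a_{j+1}
=o(1+\log a_{j+1}).
\]
Summing, and using $(\log M_n)^2\sim n^{2\gamma}\ge n$, we get $x\in G$ as before. This
proves the upper bound.

For the lower bound, fix $0<s<1/2$, put $\Phi=(\alpha+1)\varphi$, and define $F$ and $f$
with $b_n=\lceil\alpha\varphi(n)\rceil+1$ and $m_n=\lceil\Phi(n+1)^{2s}\rceil$. Every
$x\in F$ has $a_n(x)\sim\alpha\varphi(n)$, and hence $M_n(x)\sim\alpha\varphi(n)$. Since
$b_j+m_j\le\Phi(j)$ for large $j$, the estimates \eqref{image} and \eqref{source} hold with
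$\Phi$ in place of $\varphi$. So $\dim_HF\ge s$, and we let $s\to1/2$.
\end{proof}

\section{Generalizations}

The proof of Theorem \ref{main} uses very little about $\varphi$.

\begin{thm}\label{general}
Let $\varphi:\N\to(1,\infty)$ be strictly increasing, with
\[
\lim_{n\to\infty}\frac{\varphi(n+1)}{\varphi(n)}=1
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log\varphi(n)}{\sqrt n}>0.
\]
Then $\dim_HE_\varphi\le1/2$. Equality holds if, in addition,
$\log\varphi(n)/\log n\to\infty$.
\end{thm}

\begin{proof}
For $x\in E_\varphi$ we have $n=O((\log S_n(x))^2)$ along a subsequence. By
Lemma \ref{key}, $\frac1n\log(a_1(x)\cdots a_n(x))\to\infty$ along that subsequence, so
$x\in G$. Under the additional hypothesis, $b_n$ and $nm_n$ are still $o(\varphi(n))$, and
the proof of the lower bound in Theorem \ref{main} applies unchanged.
\end{proof}

This complements \cite[Theorem E(i)]{FMZ}. That result allows $\varphi$ to have jumps, but
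asks for a definite increase of $\log\varphi$ on each window
$[n,n+\varepsilon\sqrt n\,]$ with $n$ large. Theorem \ref{general} excludes jumps and
allows long, nearly constant stretches.

Finally, by \cite[Theorem D]{FMZ}, $\dim_HE_\varphi=1$ whenever $\varphi$ is increasing,
$\varphi(n)/n\to\infty$ and $\log\varphi(n)=o(\sqrt n)$. Together with
Theorem \ref{general}, this shows that $\dim_HE_\varphi$ never lies strictly between $1/2$
and $1$ when $\varphi$ is strictly increasing, $\varphi(n)/n\to\infty$ and
$\varphi(n+1)/\varphi(n)\to1$. The last condition cannot be dropped, by the examples in
\cite[Theorem F]{FMZ}.

\end{document}
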